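\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title[One variable per prime]{One variable per prime: a short construction
of a reduced non-McCoy ring with (a.c.) and $(A_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tran and Nguyen recently answered a question of Lucas by constructing a
countable reduced ring that satisfies the annihilator condition and $(A_2)$
but not $(A_3)$. Their proof builds a subset of affine $3$-space by a
recursion that meets infinitely many interacting requirements. We give a
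short direct construction. We attach an indeterminate to each prime strictly
below $(x,y,z)$ in a polynomial ring. The elements required by the
annihilator condition and by $(A_2)$ are then given by explicit formulas.
\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative with $1\neq0$. An element is \emph{regular} if its
annihilator is zero, and is a \emph{zero-divisor} otherwise. A ring $R$
satisfies
\begin{itemize}
\item the \emph{annihilator condition} (a.c.) if for all $r,s\in R$ there is
$w\in R$ with $\Ann(r,s)=\Ann(w)$;
\item $(A_n)$ if every ideal that is generated by at most $n$ elements and
consists of zero-divisors has nonzero annihilator. Equivalently, every
$n$-generated ideal with zero annihilator contains a regular element.
\end{itemize}
It is a \emph{McCoy ring}, or has \emph{Property~(A)} \cite{HK}, if it
satisfies $(A_n)$ for all $n$.

\subsection*{Known results}
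Lucas \cite{Lucas} showed that, among reduced rings, (a.c.) and the McCoy
condition are incomparable, and that $(A_n)$ does not imply $(A_{n+1})$. He
asked whether a reduced non-McCoy ring can satisfy both (a.c.) and $(A_n)$
for some $n\ge2$ \cite[Problem~10]{CFFG}. Tran and Nguyen \cite{TN} showed
that this is impossible for $n\ge3$, and settled the case $n=2$ with the
following main theorem.

\begin{theorem}[Tran--Nguyen]\label{thm:main}
There is a countable reduced ring that satisfies \textup{(a.c.)} and $(A_2)$
but not $(A_3)$. In particular, it is not McCoy.
\end{theorem}

To our knowledge, theirs is the only previous proof. Its core is a recursion
that chooses one point on each curve through the origin in affine $3$-space
over $\overline{\Q}$. The recursion runs through enumerations of all such
curves, all nonzero polynomials, and all pairs of polynomials. It produces
witnesses for (a.c.) and for $(A_2)$ by interpolation, and protects them by a
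growing family of forbidden closed sets. A scheduling function and an
inductive invariant ensure that these sets never block a later curve.

\subsection*{What is new}
We give a simpler proof of Theorem~\ref{thm:main}, with a different ring. We
give each prime $\p\subsetneq(x,y,z)$ its own indeterminate $T_\p$, which
vanishes at $\p$ and nowhere else. The witnesses for a pair $f,g$ are then
\[
 \gcd(f,g)\prod_{\p\in E}T_\p\quad\text{for (a.c.)},
 \qquad\qquad f+cg\quad\text{for }(A_2),
\]
where $E$ is an explicit finite set and $c$ is any rational number outside a
finite set. This replaces the whole recursion. We need no interpolation,
forbidden sets, scheduling, density argument, or facts about points on
curves.

We keep two ideas from \cite{TN}: using Krull's height theorem in three
variables to find common zeros of pairs, and splitting off the greatest
common divisor. As in \cite{TN}, we also repeat each coordinate infinitely
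often and allow finitely many changes. This is the classical $A+B$
construction (see \cite{Huckaba,Epstein}), and we prove what we need about
it.

Besides basic properties of polynomial rings and localization, we use only
two textbook facts about a Noetherian ring \cite[Theorems~6.5 and~13.5]{Mat}:
an ideal has finitely many minimal primes, and a prime minimal over an ideal
with two generators has height at most $2$ (Krull's height theorem).

\section{The ring}\label{sec:ring}

Put
\[
 A=\Q[x,y,z,T_1,T_2,\dots],\qquad \m=(x,y,z)A,\qquad
 X=\{\p\in\operatorname{Spec}A:\p\subsetneq\m\}.
\]
The ring $A$ is a countable unique factorization domain. We call two of its
elements \emph{coprime} if their only common divisors are units. Nonzero
polynomials in the $T_i$ lie outside $\m$, so
\[
 A_\m=\Q(T_1,T_2,\dots)[x,y,z]_{(x,y,z)}.
\]
This is a Noetherian local ring of dimension $3$, and $\p\mapsto\p A_\m$
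identifies $X$ with its set of nonmaximal primes.

\begin{lemma}\label{lem:primes}\leavevmode
\begin{enumerate}
\item[(a)] If $f,g\in\m$, then some $\p\in X$ contains both $f$ and $g$.
\item[(b)] If $f,g\in A$ are coprime, then only finitely many $\p\in X$
contain both $f$ and $g$.
\item[(c)] Every $\p\in X$ is finitely generated. In particular, $X$ is
countable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A prime minimal over the proper ideal $(f,g)A_\m$ has height at most $2$,
so it is not maximal.

(b) In a unique factorization domain, primes of height at most $1$ are
principal, so none of them contains both $f$ and $g$. Members of $X$ have
height at most $2$. Hence, if $\p\in X$ contains $f$ and $g$, then $\p A_\m$
is one of the finitely many primes minimal over $(f,g)A_\m$.

(c) Choose $n$ so large that $\q=\p\cap\Q[x,y,z,T_1,\dots,T_n]$ generates
$\p A_\m$. Since $A$ is a polynomial ring over the Noetherian ring
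$\Q[x,y,z,T_1,\dots,T_n]$, the ideal $\q A$ is a finitely generated prime.
The primes $\q A$ and $\p$ lie in $\m$ and have the same extension to $A_\m$,
so they are equal.
\end{proof}

\subsection*{One variable per prime}
Fix a finite generating set for each $\p\in X$. List the members of $X$, and
assign to each $\p$ in turn a variable $T_\p\in\{T_1,T_2,\dots\}$ that has
not been assigned before and does not occur in the generators of $\p$. For
$f\in A$, define the \emph{value} of $f$ at $\p$ by setting $T_\p=0$ and then
reducing modulo $\p$:
\[
 f(\p)=\bigl(f|_{T_\p=0}\bigr)+\p\ \in\ A/\p .
\]
The map $f\mapsto f(\p)$ is a $\Q$-algebra homomorphism into a domain. It has
three properties.
\begin{enumerate}
\item[(1)] \emph{If $T_\p$ does not occur in $f$, then $f(\p)=0$ if and only
if $f\in\p$.} This is immediate from the definition.
\item[(2)] \emph{If $f\in\p$, then $f(\p)=0$.} Indeed, by (1) this holds for
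the generators of $\p$.
\item[(3)] \emph{For $\p,\q\in X$, we have $T_\q(\p)=0$ if and only if
$\q=\p$.} Clearly $T_\p(\p)=0$. If $\q\ne\p$, then (1) applies to $f=T_\q$,
which lies outside $\m$ and hence outside $\p$.
\end{enumerate}

\subsection*{Definition of the ring}
Let $\Omega=X\times\N$. We say that $f\in A$ \emph{represents} an element $r$
of the product $\prod_{(\p,n)\in\Omega}A/\p$ if
\[
 r(\p,n)=f(\p)\quad\text{for all but finitely many }(\p,n)\in\Omega .
\]
Let $R$ be the set of elements of the product that have a representative.
If $f,g$ represent $r,s$, then $f+g$ and $fg$ represent $r+s$ and $rs$. Thus
$R$ is a $\Q$-subalgebra of a product of domains, so it is reduced. It is
countable because $A$ and $\Omega$ are countable.

A \emph{zero} of $r\in R$ is a point of $\Omega$ at which $r$ vanishes. We
need two observations.
\begin{enumerate}
\item[(4)] \emph{The ideal $\Ann(r_1,\dots,r_k)$ depends only on the set of
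common zeros of $r_1,\dots,r_k$, and it is nonzero if and only if this set is
nonempty.} Indeed, since each $A/\p$ is a domain, the annihilator consists of
the elements of $R$ that vanish outside this set. Moreover, $R$ contains the
characteristic function of each point of $\Omega$.
\item[(5)] \emph{If $r,s\in R$ are represented by $f,g\in\m$, then $r$ and
$s$ have a common zero.} Indeed, Lemma~\ref{lem:primes}(a) and (2) give
$\p\in X$ with $f(\p)=g(\p)=0$. Then $r(\p,n)=s(\p,n)=0$ for all large $n$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We have seen that $R$ is countable and reduced. Three claims remain.

\subsection*{$R$ does not satisfy $(A_3)$}
Let $I$ be the ideal of $R$ generated by the three elements whose values at
each $(\p,n)$ are $x(\p)$, $y(\p)$ and $z(\p)$, respectively. No $\p\in X$
contains all of $x,y,z$, so by (1) these generators have no common zero.
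Hence $\Ann(I)=0$ by (4). On the other hand, every $r\in I$ is represented by
an element of $\m$. By (5) with $s=r$, it has a zero, so by (4) it is a
zero-divisor.

\subsection*{$R$ satisfies (a.c.)}
Let $r,s\in R$ be represented by $f,g\in A$. Write $f=df_0$ and $g=dg_0$ with
$f_0,g_0$ coprime. (If $f=g=0$, take $d=0$ and $f_0=g_0=1$.) Put
\[
 E=\{\p\in X: f_0(\p)=g_0(\p)=0\}.
\]
If $\p\in E$, then by (1) either $T_\p$ is one of the finitely many variables
occurring in $f_0$ or $g_0$, or $\p$ contains both $f_0$ and $g_0$. So $E$ is
finite by Lemma~\ref{lem:primes}(b), and we may put
\[
 t=d\prod_{\q\in E}T_\q\in A .
\]
By (3), and because $A/\p$ is a domain, every $\p\in X$ satisfies
\[
 t(\p)=0\iff \bigl(d(\p)=0\text{ or }\p\in E\bigr)\iff f(\p)=g(\p)=0 .
\]
Define $w(\p,n)=t(\p)$ at all points where $r(\p,n)=f(\p)$ and
$s(\p,n)=g(\p)$. At each of the finitely many other points, let $w$ be $0$ if
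$r$ and $s$ both vanish there, and $1$ otherwise. Then $w\in R$, and the
zeros of $w$ are exactly the common zeros of $r$ and $s$. By (4),
$\Ann(w)=\Ann(r,s)$.

\subsection*{$R$ satisfies $(A_2)$}
Suppose that $\Ann(r,s)=0$. We show that $r+cs$ is regular for all but
finitely many $c\in\Q$.

Let $f,g$ represent $r,s$. By (4), $r$ and $s$ have no common zero. So by
(5), $f$ and $g$ are not both zero in $A/\m$. Let $S$ be the finite set of
those $\p\in X$ for which either $T_\p$ occurs in $f$ or $g$, or
\[
 \bigl(r(\p,n),s(\p,n)\bigr)\neq\bigl(f(\p),g(\p)\bigr)
 \quad\text{for some }n .
\]
On $S\times\N$ the pair $(r,s)$ takes only finitely many values, and none of
them is $(0,0)$.

If $a,b$ are elements of a $\Q$-vector space and are not both zero, then
$a+cb=0$ for at most one $c\in\Q$. Hence, for all but finitely many $c\in\Q$,
\[
 r+cs\text{ has no zero in }S\times\N,
 \qquad\text{and}\qquad f+cg\notin\m .
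\]
Fix such a $c$. If $\p\notin S$, then $T_\p$ does not occur in $f+cg$, and
$f+cg\notin\p$ because $\p\subseteq\m$. So (1) gives
\[
 (r+cs)(\p,n)=(f+cg)(\p)\neq0\quad\text{for every }n .
\]
Thus $r+cs$ has no zero in $\Omega$, and it is regular by (4). This completes
the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The proof uses only that $\Q$ is a countably infinite field. It therefore
gives an example over every such field, and so in every prime characteristic
as well.
\end{remark}

\section{Sharpness}

For completeness we recall why $(A_2)$ cannot be improved. The statement and
the argument are due to Tran and Nguyen \cite[Proposition~2.1]{TN}. They were
not used above.

\begin{proposition}[Tran--Nguyen]
A ring satisfying \textup{(a.c.)} and $(A_3)$ is McCoy.
\end{proposition}

\begin{proof}
We prove $(A_n)$ by induction on $n$. Let $n\ge4$ and
$\Ann(a_1,\dots,a_n)=0$. Choose $w$ with $\Ann(w)=\Ann(a_1,a_2)$. Then
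$\Ann(w,a_3,\dots,a_n)=0$, so $(A_{n-1})$ gives a regular element $bw+u$ with
$u\in(a_3,\dots,a_n)$. Anything that annihilates $a_1,a_2,u$ annihilates
$bw+u$, so $\Ann(a_1,a_2,u)=0$. By $(A_3)$, the ideal
$(a_1,a_2,u)\subseteq(a_1,\dots,a_n)$ contains a regular element.
\end{proof}

\end{document}
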